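\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}\ \ }}{\hfill$\Box$\bigskip}

\begin{document}

\title{A counting proof of a spectral inequality of Nordhaus-Gaddum type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu(G)$ be the largest adjacency eigenvalue of a graph $G$, and let
\[
f_{1}(n)=\max_{v(G)=n}\ \mu(G)+\mu(\overline{G}).
\]
Nikiforov proved that $4n/3-2\leq f_{1}(n)<(\sqrt{2}-c)n$ for an absolute
constant $c>0$. We obtain this theorem in the known stronger form
\[
\frac{4}{3}n-\frac{5}{3}\leq f_{1}(n)\leq\frac{4}{3}n-1.
\]
The upper bound follows by averaging one obvious inequality between vertex
degrees. A separate short argument recovers the theorem of Cheng and Weng that
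describes the extremal graphs.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a simple graph on the vertex set $V=\{1,\ldots,n\}$, with
complement $\overline{G}$ and adjacency matrix $A(G)$. A vertex $u$ has
neighborhood $\Gamma(u)$ and degree $d(u)$, and $J$ is the all-ones matrix.
From spectral theory we need only the Rayleigh principle: the largest
eigenvalue $\mu(G)$ of $A(G)$ is the maximum of $z^{T}A(G)z$ over unit vectors
$z$, and every maximizer is an eigenvector to $\mu(G)$. Taking absolute values
of the entries of a maximizer shows that $\mu(G)$ has a nonnegative eigenvector.

Let $f_{1}(n)$ be the maximum of $\mu(G)+\mu(\overline{G})$ over graphs of
order $n$. The bound $f_{1}(n)<\sqrt{2}n$ goes back to Nosal \cite{Nos70}. The
main result of Nikiforov \cite{Nik07} is that its constant can be lowered:
\begin{equation}
\frac{4}{3}n-2\leq f_{1}(n)<\left(\sqrt{2}-c\right)n. \label{Nik}
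\end{equation}
Here $c>8\times10^{-7}$ in the preprint, and $c>10^{-7}$ in the journal
version. His proof goes through estimates of the extreme eigenvalues in terms
of the degree deviation. He also conjectured that $f_{1}(n)=4n/3+O(1)$.

Csikv\'{a}ri \cite{Csi09} lowered the constant to $(1+\sqrt{3})/2$ by reducing
the problem to threshold graphs, and Terpai \cite{Ter11} proved
$f_{1}(n)\leq4n/3-1$ using graphons. The extremal graphs, predicted in
\cite{ABC08} and \cite{Ste07}, were determined by Liu \cite{Liu24} for large
$n$ and by Cheng and Weng \cite{ChWe25} for all $n$.

The simplest earlier proof of the upper bound in (\ref{Nik}) that we know is
the recent proof of Terpai's inequality by Agarwal et al.\
\cite[Section 3]{AAA26}. They take nonnegative eigenvectors of $G$ and
$\overline{G}$, bound the entries of each, and bound their scalar product.
They then form a deficit vector from the first eigenvector and estimate its
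scalar product with the second from above and from below. The outcome is a
quadratic inequality for the two eigenvalues.

In this note we show that the same quadratic inequality is just the average of
a trivial count of pairs of vertices. As in \cite{AAA26}, we use the two
eigenvectors together, but they serve only as weights. We estimate neither
their entries nor their scalar product, and we need no auxiliary vector and no
case distinction. In Section \ref{sec2} we prove in this way that, for every
$n\geq1$,
\begin{equation}
\frac{4}{3}n-\frac{5}{3}\leq f_{1}(n)\leq\frac{4}{3}n-1. \label{main}
\end{equation}
This gives (\ref{Nik}) with $c=\sqrt{2}-4/3>0.08$.

Both steps have precedents. Averaging an inequality against a nonnegative
eigenvector is a standard device (see, e.g., \cite{ElZh00}). A count like ours
appears in \cite[Lemma 5.1]{ChWe25} for the sets of vertices of largest and of
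smallest degree in a threshold graph. Combined there with Csikv\'{a}ri's
reduction and an eigenvalue bound from \cite{LiWe13}, it gives
$f_{1}(n)\leq(4n+1)/3$. Our observation is that if the count is applied to
neighborhoods instead, then neither of these tools is needed.

Section \ref{sec3} is not used in the proof of (\ref{main}). It closes the
remaining gap by giving a short proof of the theorem of Cheng and Weng.

\section{Bounds on $f_{1}(n)$}\label{sec2}

We begin with the upper bound in (\ref{main}).

\begin{theorem}\label{th1}
Every graph $G$ of order $n$ satisfies
\[
\mu(G)+\mu(\overline{G})\leq\frac{4}{3}n-1.
\]
\end{theorem}

\begin{proof}
For all $u,v\in V$ we have
\begin{equation}
d(u)\left(n-d(v)\right)\leq\sum_{i\in\Gamma(u)}\left(n-d(i)\right)
+\sum_{j\notin\Gamma(v)}d(j). \label{count}
\end{equation}
Indeed, the left side counts the pairs $(i,j)$ with $i\in\Gamma(u)$ and
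$j\notin\Gamma(v)$. Such a pair is counted in the second sum if $ij$ is an
edge, and in the first sum otherwise.

Set $\alpha=\mu(G)$ and $\beta=\mu(\overline{G})+1$. Let $x$ and $y$ be
nonnegative eigenvectors to $\mu(G)$ and $\mu(\overline{G})$, each with sum
$1$. Then
\[
\sum_{u\in\Gamma(i)}x_{u}=\alpha x_{i},\qquad
\sum_{v\notin\Gamma(j)}y_{v}=\beta y_{j},
\]
and summing these equations gives $\sum_{u}x_{u}d(u)=\alpha$ and
$\sum_{v}y_{v}(n-d(v))=\beta$. Now multiply (\ref{count}) by $x_{u}y_{v}$ and
sum over $u$ and $v$:
\begin{equation}
\alpha\beta\leq\alpha\sum_{i}x_{i}\left(n-d(i)\right)+\beta\sum_{j}y_{j}d(j)
=\alpha(n-\alpha)+\beta(n-\beta). \label{quad}
\end{equation}
Hence $n(\alpha+\beta)\geq(\alpha+\beta)^{2}-\alpha\beta\geq
\frac{3}{4}(\alpha+\beta)^{2}$, and so $\alpha+\beta\leq4n/3$.
\end{proof}

With $A=A(G)$ and $B=J-A$, the count (\ref{count}) is the entrywise inequality
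\[
AJB=ABB+AAB\leq ABJ+JAB.
\]
Thus the inequalities $A,B\leq J$, which are used in \cite{AAA26} to bound
eigenvector entries, are applied here before any eigenvector appears.

For the lower bound we use the same graphs as \cite{Nik07}. For $1\leq r<n$,
let $S_{n,r}$ be the complete split graph, in which a clique of order $r$ is
completely joined to an independent set of order $n-r$. The following
calculation is known (see \cite{ABC08} and \cite[Section 4]{ChWe25}).

\begin{proposition}\label{pr1}
The graph $G=S_{n,r}$ satisfies $\mu(G)+\mu(\overline{G})\geq(4n-5)/3$ if and
only if
\begin{equation}
\frac{n-2}{3}\leq r\leq\frac{n+1}{3}. \label{range}
\end{equation}
Equality holds when $r$ is an endpoint of this interval.
\end{proposition}

\begin{proof}
We have $\mu(\overline{G})=n-r-1$, while $\mu(G)$ is the unique positive root
of $p(z)=z(z-r+1)-r(n-r)$. With $\theta=(n-2)/3$, the inequality in question
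reads $\mu(G)\geq\theta+r$, that is, $p(\theta+r)\leq0$. Both assertions now
follow from $p(\theta+r)=(r-\theta)(r-\theta-1)$.
\end{proof}

For $n\geq2$, the choice $r=\lfloor(n+1)/3\rfloor$ gives
$f_{1}(n)\geq(4n-5)/3$, and for $n=1$ this inequality is trivial. This
completes the proof of (\ref{main}), and therefore of (\ref{Nik}).

\section{The graphs attaining $f_{1}(n)$}\label{sec3}

Call a graph $G$ of order $n$ \emph{extremal} if
$\mu(G)+\mu(\overline{G})=f_{1}(n)$. We first record a consequence of the fact,
going back to \cite{Csi09}, that extremal graphs are threshold graphs. We
include a proof, which changes one pair of vertices as in \cite{Liu24}.

\begin{proposition}\label{pr2}
Let $G$ be extremal of order $n\geq3$. In one of $G$ and $\overline{G}$, the
set $V$ is the disjoint union of a clique $K$ and a possibly empty independent
set $Q$ such that at least two vertices of $K$ have no neighbor in $Q$.
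\end{proposition}

\begin{proof}
One of $G$ and $\overline{G}$ is connected, say $G$. Let $p$ and $q$ be
nonnegative unit eigenvectors to $\mu(G)$ and $\mu(\overline{G})$. By
connectedness, $p$ is positive. We claim that distinct vertices $i,j$ are
adjacent if and only if $p_{i}p_{j}>q_{i}q_{j}$.

If this fails for some pair, change the adjacency of that pair to get a graph
$H$. Then $p^{T}A(H)p+q^{T}A(\overline{H})q\geq f_{1}(n)$, so the Rayleigh
principle shows that $p$ is an eigenvector of $A(H)$. Thus $(A(H)-A(G))p$ is a
multiple of $p$ with exactly two nonzero entries. This is impossible for
$n\geq3$, proving the claim.

In any set of at least two vertices, choose distinct $i$ and $j$ for which
$q_{i}/p_{i}$ is smallest and $q_{j}/p_{j}$ is largest. By the claim, if $ij$
is an edge, then $i$ is adjacent to all other vertices of the set, and
otherwise $j$ is adjacent to none of them. So, starting from $V$, we can delete
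a dominating or an isolated vertex repeatedly until two vertices remain. The
same deletions are valid in $\overline{G}$, with the two types exchanged.
Passing to $\overline{G}$ if necessary, we may assume that the last two
vertices are adjacent. Let $Q$ consist of the vertices deleted as isolated, and
let $K=V\setminus Q$. Then $K$ is a clique, $Q$ is independent, and the last
two vertices have no neighbor in $Q$.
\end{proof}

The next theorem is due to Cheng and Weng \cite{ChWe25}. In its proof we do use
the scalar product and the deficits of \cite{AAA26}. The new step is a lower
bound on the sum in (\ref{small}).

\begin{theorem}\label{th2}
A graph $G$ of order $n\geq3$ is extremal if and only if $G$ or $\overline{G}$
is isomorphic to $S_{n,r}$ for some $r$ satisfying (\ref{range}).
\end{theorem}

\begin{proof}
Let $G$ be extremal. We may assume that the partition $V=K\cup Q$ of
Proposition \ref{pr2} refers to $G$ itself. Set $a=\mu(G)+1$,
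$b=\mu(\overline{G})+1$ and $s=a+b-1$. Take $x$ and $y$ as in the proof of
Theorem \ref{th1}, and write $x(U)$ and $y(U)$ for their sums over a set $U$.
The eigenvalue equations give
\[
1-ax_{w}=x\left(V\setminus(\Gamma(w)\cup\{w\})\right)\geq0,\qquad
1-by_{w}=y\left(\Gamma(w)\right)\geq0
\]
for every vertex $w$. Since $J=A(G)+I+A(\overline{G})$, we also have
$1=x^{T}Jy=s\,x^{T}y$. Now $4ab\leq(s+1)^{2}$, and $3s\geq4n-2$ by
(\ref{main}). Hence
\begin{equation}
\begin{split}
4\sum_{w}(1-ax_{w})(1-by_{w})&=4(n-s-1)+\frac{4ab}{s}\\
&\leq4n-2-3s+\frac{1}{s}\leq\frac{1}{s}=x^{T}y.
\end{split}\label{small}
\end{equation}

Let $P$ be the set of vertices of $K$ that have a neighbor in $Q$. Put
$T=K\setminus P$ and $t=|T|$, so that $t\geq2$. Suppose that
$P\neq\varnothing$. Then $Q\neq\varnothing$, and so $\mu(\overline{G})>0$. Every
$w\in T$ satisfies $ax_{w}=x(K)$ and $\mu(\overline{G})y_{w}=y(Q)$, so $x$ and
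$y$ are constant on $T$. Fix $w\in T$ and set
\[
X=1-ax_{w}=x(Q),\qquad Y=1-by_{w}=y(K\setminus\{w\}).
\]
As $t\geq2$, we have $y_{w}\leq Y$. Therefore $y(K)\leq2Y$ and
\begin{equation}
1=Y+by_{w}\leq(b+1)Y\leq tbY. \label{Y}
\end{equation}
Every $i\in P$ satisfies $ax_{i}\geq x(K)=ax_{w}$ and has a neighbor in $Q$.
Thus
\[
x_{w}\leq x(P)\leq\sum_{j\in Q}x(\Gamma(j))=\mu(G)X,
\]
and consequently
\begin{equation}
1=tx_{w}+x(P)+X\leq\left((t+1)\mu(G)+1\right)X<(t+1)aX\leq\frac{3}{2}taX.
\label{X}
\end{equation}
Using $y_{i}\leq1/b$ on $Q$ and $x_{i}\leq1/a$ on $K$, and then (\ref{Y}) and
(\ref{X}), we find that
\[
x^{T}y\leq\frac{X}{b}+\frac{2Y}{a}<tXY+3tXY
=4\sum_{i\in T}(1-ax_{i})(1-by_{i}).
\]
This contradicts (\ref{small}), since all terms of the sum there are
nonnegative.

Hence $P=\varnothing$, and $G$ consists of a clique and $r=|Q|$ isolated
vertices. If $r=0$, then $\mu(G)+\mu(\overline{G})=n-1<(4n-5)/3$, contrary to
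(\ref{main}). So $\overline{G}$ is isomorphic to $S_{n,r}$, and
Proposition \ref{pr1} shows that $r$ satisfies (\ref{range}).

Conversely, the interval (\ref{range}) contains either one integer or two. In
the latter case they are its endpoints and give the same sum, by
Proposition \ref{pr1}. Since an extremal graph exists, all the graphs listed
are extremal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAA26} S. Agarwal, C. Antley, J. Aulenbacher, G. Brooks, I. Gonzalez,
L. Hawranick, W. Linz, L. Lu, A. Williams, Generalized Nordhaus--Gaddum
inequalities for eigenvalues, arXiv:2607.15941 (2026).

\bibitem{ABC08} M. Aouchiche, F. K. Bell, D. Cvetkovi\'{c}, P. Hansen,
P. Rowlinson, S. K. Simi\'{c}, D. Stevanovi\'{c}, Variable neighborhood search
for extremal graphs. 16. Some conjectures related to the largest eigenvalue of
a graph, \emph{European J. Oper. Res.} \textbf{191} (2008), 661--676.

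\bibitem{ChWe25} Y.-J. Cheng, C.-W. Weng, Nordhaus-Gaddum inequality for the
spectral radius of a graph of order $n$, arXiv:2506.11401 (2025).

\bibitem{Csi09} P. Csikv\'{a}ri, On a conjecture of V. Nikiforov,
\emph{Discrete Math.} \textbf{309} (2009), 4522--4526.

\bibitem{ElZh00} M. N. Ellingham, X. Zha, The spectral radius of graphs on
surfaces, \emph{J. Combin. Theory Ser. B} \textbf{78} (2000), 45--56.

\bibitem{LiWe13} C.-A. Liu, C.-W. Weng, Spectral radius and degree sequence of
a graph, \emph{Linear Algebra Appl.} \textbf{438} (2013), 3511--3515.

\bibitem{Liu24} L. Liu, Graph limits and spectral extremal problems for graphs,
\emph{SIAM J. Discrete Math.} \textbf{38} (2024), 590--608; see also
arXiv:2206.03723.

\bibitem{Nik07} V. Nikiforov, Eigenvalue problems of Nordhaus-Gaddum type,
\emph{Discrete Math.} \textbf{307} (2007), 774--780; arXiv:math/0506260.

\bibitem{Nos70} E. Nosal, \emph{Eigenvalues of Graphs}, Master's thesis,
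University of Calgary, 1970.

\bibitem{Ste07} D. Stevanovi\'{c}, Research problems from the Aveiro Workshop
on Graph Spectra, \emph{Linear Algebra Appl.} \textbf{423} (2007), 172--181.

\bibitem{Ter11} T. Terpai, Proof of a conjecture of V. Nikiforov,
\emph{Combinatorica} \textbf{31} (2011), 739--754.

\end{thebibliography}

\end{document}
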